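\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Restricted Isometry Bounds Beyond One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best known condition on $\delta_k$ for recovering $k$-sparse signals by $\ell_1$ minimization is $\delta_k<1/3$. We show that this barrier can be passed by taking the length of the longest column of the matrix into account. If $k\ge3$ and the squared column norms are at most $1+\nu$, $\nu\ge0$, then exact and stable recovery hold whenever
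\[
\delta_k^2+2\Big(1+\frac{k+1}{k-1}\,\nu\Big)\delta_k<1-\frac1{k^2}.
\]
As $k\to\infty$ this is sharp for every $\nu\in[0,1/3]$. For matrices with unit columns, $\delta_k<0.4$ suffices for all $k\ge 3$, and the optimal bound is $\sqrt2-1+O(k^{-2})$. For these matrices we also find the limiting optimal bound on $\delta_{tk}$ for every $t>0$. For $\delta_{2k}$ it is $\sqrt3-1$, in place of $1/\sqrt2$.
\end{abstract}

\section{Introduction}

In compressed sensing a signal $\beta\in\R^p$ is to be estimated from
\begin{equation}\label{model}
y=\Phi\beta+z,
\end{equation}
where $\Phi$ is a known $n\times p$ matrix, typically with far fewer rows than columns, and $z$ is noise. The signal is assumed to be $k$-sparse, that is, to have at most $k$ nonzero entries, or to be close to such a vector. When $\|z\|_2\le\varepsilon$, the standard estimator is
\begin{equation}\label{l1}
\hat\beta\in\argmin_{\gamma\in\R^p}\{\|\gamma\|_1:\ \|y-\Phi\gamma\|_2\le\varepsilon\}.
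\end{equation}
Following Cand\`es and Tao \cite{CT05}, its performance is usually described through the restricted isometry property (RIP). The restricted isometry constant $\delta_k$ is the least $\delta\ge0$ for which
\[
\big|\,\|\Phi x\|_2^2-\|x\|_2^2\,\big|\le\delta\|x\|_2^2\qquad\mbox{for all $k$-sparse }x.
\]

Early recovery conditions, such as $\delta_{2k}<\sqrt2-1$ in Cand\`es \cite{Candes}, involved orders larger than $k$. Cai, Wang and Xu \cite{CWX} obtained the first condition of order $k$, namely $\delta_k<0.307$. They also gave a matrix with $\delta_k=\frac{k-1}{2k-1}$ for which recovery is impossible. Cai and Zhang \cite{CZ13} raised $0.307$ to $1/3$, and in \cite{CZ13b} proved the related condition $\delta_k+\theta_{k,k}<1$, where $\theta_{k,k}$ is the restricted orthogonality constant. For a general order $tk\ge 2$, the condition $\delta_{tk}<\delta_*(t)$ with
\begin{equation}\label{oldcurve}
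\delta_*(t)=\begin{cases} t/(4-t), & 0<t<4/3,\\ \sqrt{(t-1)/t}, & t\ge4/3,\end{cases}
\end{equation}
is due to Cai and Zhang \cite{CZ14} for $t\ge4/3$ and to Zhang and Li \cite{ZL} for $t<4/3$. R.~Y.~Zhang \cite{RYZ} recently obtained the same thresholds for the Lasso. Examples in \cite{DG,CZ13,CZ14} show that none of the constants $\delta_*(t)$ can be increased if nothing else is known about $\Phi$.

Something else, however, is always known. Restricted isometry constants are hard to compute, but the norms of the columns $\phi_1,\dots,\phi_p$ of $\Phi$ can be read off at once. They are often equal to one, as for normalized Bernoulli and partial Hadamard matrices, unions of orthonormal bases, and standardized regression designs. The example of \cite{CWX} has unit columns too. Its constant $\delta_k$ drops to $1/3$ only after the columns are stretched to squared length $\frac43-\frac2{3k}$. For unit columns, the results just quoted therefore leave the optimal bound on $\delta_k$ between $1/3$ and $\frac{k-1}{2k-1}$.

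This paper determines how the bound depends on the column norms. For an arbitrary matrix $\Phi$ put
\begin{equation}\label{nu}
\nu=\max\Big\{0,\ \max_i\|\phi_i\|_2^2-1\Big\},\qquad \nu_k=\frac{k+1}{k-1}\,\nu ,
\end{equation}
so that $0\le\nu\le\delta_1\le\delta_k$. We prove that for $k\ge3$ the condition
\begin{equation}\label{newcond}
\delta_k^2+2(1+\nu_k)\delta_k<1-\frac1{k^2}
\end{equation}
guarantees exact recovery without noise and stable recovery with noise. It allows $\delta_k$ to exceed $1/3$ whenever $\nu\le\frac13-\frac2{3k}-\frac1{k^2}$, whereas the stretched example rules out any improvement at $\nu=\frac13-\frac2{3k}$. The limiting form $\delta_k^2+2(1+\nu)\delta_k<1$ is shown to be sharp for every $\nu\in[0,1/3]$.

Let $\delta^{\rm opt}(k)$ be the largest number such that $\delta_k<\delta^{\rm opt}(k)$ guarantees exact recovery of all $k$-sparse signals for matrices with unit columns. Our results give, for $k\ge3$,
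\begin{equation}\label{sandwich}
\max\Big\{0.4,\ \sqrt{2-k^{-2}}-1\Big\}\ \le\ \delta^{\rm opt}(k)\ \le\ \sqrt2-1+\frac1{8(k-1)^2}.
\end{equation}
At the other orders, the optimal bound for unit columns converges as $k\to\infty$ to
\begin{equation}\label{psi}
\psi(t)=\begin{cases}(\sqrt2-1)\,t, & 0<t\le\sqrt2,\\ \sqrt{t^2-1}-t+1, & t>\sqrt2,\end{cases}
\end{equation}
which is strictly larger than $\delta_*(t)$ for every $t>0$.

The proofs apply the RIP to random sparse vectors. Averaging over subsets of the head and the tail of the error already appears in \cite{ZL}, and our reduction to pairs of sparse vectors follows \cite{CZ13b,XX}. The new step is to keep the variance terms created by the sampling and to evaluate them through the column norms. This leads to two norm inequalities, from which the recovery theorems follow.

Section \ref{sec:prop} collects notation and three lemmas. The two norm inequalities are proved in Section \ref{sec:ineq}, and the recovery conditions in Section \ref{sec:bounds}. Section \ref{sec:upper} constructs the matching examples. The remaining proofs are in the appendix.

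\section{Some Properties of Restricted Isometry Constants and Sparse Vectors}
\label{sec:prop}

All vectors and matrices are real, and a prime denotes transposition. For an index set $T$, the vector $v_T$ agrees with $v$ on $T$ and vanishes elsewhere. We write $v_{-\max(k)}$ for what remains of $v$ after its $k$ entries of largest magnitude are replaced by zero. We say that $\Phi$ has \emph{unit columns} if $\|\phi_i\|_2=1$ for all $i$.

Let $u$ and $v$ be $k$-sparse unit vectors with disjoint supports. Two numbers attached to this pair govern the recovery problem:
\begin{equation}\label{atheta}
a=1-\|\Phi u\|_2^2,\qquad \theta=|\langle\Phi u,\Phi v\rangle| .
\end{equation}
For even $k$ they satisfy $a\le\delta_k$ and $\theta\le2\delta_k$, and adding these bounds leads to the constant $1/3$. The first lemma, proved in the appendix, constrains the two numbers jointly.

\begin{lemma}\label{lem:pair}
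Let $k\ge2$ and $\eta=1/k$. For each pair $u,v$ as above there are real numbers $e\le\nu$ and $\zeta$ such that, for all real $x$ with $x^2\le1-\eta^2$,
\begin{equation}\label{pair}
\big|\,xa-(1-x)e-\zeta(1-\eta-x)^2\,\big|+\frac{1-\eta^2-x^2}{2}\,\theta\ \le\ \delta_k .
\end{equation}
\end{lemma}

The second lemma is the sparse representation of a polytope of Cai and Zhang \cite{CZ14}; see also Xu and Xu \cite{XX}.

\begin{lemma}\label{lem:polytope}
If $\|v\|_\infty\le\alpha$ and $\|v\|_1\le k\alpha$, then $v$ is a convex combination of $k$-sparse vectors $v^{(i)}$ that are supported within the support of $v$ and satisfy $\|v^{(i)}\|_\infty\le\alpha$.
\end{lemma}

The third lemma comes from survey sampling, where it compares sampling with and without replacement; see Gabler \cite{Gabler} and Qualit\'e \cite{Qualite}. A short proof is included in the appendix.

\begin{lemma}\label{lem:design}
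Let $F$ be a finite set and let $\pi\in(0,1)^F$ have integer sum $l\ge1$. There is a random vector $\xi\in\{0,1\}^F$ with exactly $l$ ones and mean $\pi$ whose covariance matrix $\Sigma$ satisfies
\[
\Sigma\preceq\diag(\pi)-\pi\pi'/l
\]
in the positive semidefinite order.
\end{lemma}

\section{Two Norm Inequalities}
\label{sec:ineq}

The first inequality holds for an arbitrary matrix. Let
\begin{equation}\label{rho}
\rho=\frac{\delta_k+\sqrt{\delta_k^2+(1-k^{-2})(\delta_k^2+2\nu_k\delta_k)}}{1-k^{-2}}
\end{equation}
be the larger root of the polynomial $(1-k^{-2})x^2-2\delta_kx-\delta_k^2-2\nu_k\delta_k$. The other root is not positive, so (\ref{newcond}) is equivalent to $\rho<1$.

\begin{proposition}\label{prop:pair}
Let $k\ge3$ and let $u,v$ be $k$-sparse unit vectors with disjoint supports. Then
\[
\|\Phi u\|_2^2-|\langle\Phi u,\Phi v\rangle|\ge1-\rho
\qquad\mbox{and}\qquad
|\langle\Phi u,\Phi v\rangle|\le\rho .
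\]
\end{proposition}

\begin{proof}
Write $\delta=\delta_k$ and $\eta=1/k$, and use the notation (\ref{atheta}). Taking $x=0$ in (\ref{pair}) gives the second assertion:
\begin{equation}\label{thetabound}
\theta\le\frac{2\delta}{1-\eta^2}\le\rho .
\end{equation}
It remains to show that $M=a+\theta$ is at most $\rho$. This is clear if $\delta=0$, so let $\delta>0$. Set
\[
r=\frac{1-\eta}{1+\eta},\qquad P=\delta+\eta(1+\eta)\theta,\qquad R=\delta+\nu-\eta(1-\eta)\theta .
\]
By (\ref{thetabound}) and $0\le\nu\le\delta$, we have $\delta\le P\le\delta/r$ and $r\delta\le R\le2\delta$. Hence $\mu=\sqrt{2R/P}$ lies in $[\sqrt2\,r,2]$. Consider the points
\[
x_1=(1+\eta)\frac{\mu}{\mu+2},\qquad x_2=(1+\eta)\Big(1-\frac{2r}{\mu}\Big).
\]
Since $r\ge1/2$, both have absolute value at most $(1+\eta)/2\le2/3$, so Lemma \ref{lem:pair} applies to them. They satisfy
\begin{align*}
(\mu+2)(1-\eta-x_1)&=\mu(1-\eta-x_2),\\
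(\mu+2)^2x_1-\mu^2x_2&=4\mu,\\
(\mu+2)^2(1-x_1)-\mu^2(1-x_2)&=4 .
\end{align*}
In (\ref{pair}), replace the absolute value by its argument at $x_1$ and by the negative of its argument at $x_2$. Add the two inequalities with weights $(\mu+2)^2$ and $\mu^2$. The terms containing $\zeta$ cancel, leaving
\[
4\mu a-4e+\big[4(1-\eta^2)\mu-2\eta(1+\eta)\mu^2+4\eta(1-\eta)\big]\theta\le(2\mu^2+4\mu+4)\delta .
\]
Dividing by $4\mu$ and using $e\le\nu$, we obtain
\begin{equation}\label{key}
M-\eta^2\theta-\delta\le\frac{\mu P}2+\frac R\mu=\sqrt{2PR}.
\end{equation}
Moreover, $\nu P\le\nu\delta/r=\nu_k\delta$, and so
\begin{equation}\label{PR}
PR\le\delta^2+2\eta^2\delta\theta-\eta^2(1-\eta^2)\theta^2+\nu_k\delta .
\end{equation}

Suppose that $M>\rho$. By the definition of $\rho$,
\begin{equation}\label{contra}
M^2-2\delta M-\delta^2-2\nu_k\delta>\eta^2M^2 ,
\end{equation}
and in particular $(M+\delta)^2<(2-\eta^2)M^2$. By (\ref{thetabound}) we have $M-\eta^2\theta>(1-\eta^2)\rho\ge2\delta$, so the left side of (\ref{key}) is positive. Squaring (\ref{key}) and inserting (\ref{PR}) gives
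\[
M^2-2\delta M-\delta^2-2\nu_k\delta
\le\eta^2\big[2(M+\delta)\theta-(2-\eta^2)\theta^2\big]
\le\frac{\eta^2(M+\delta)^2}{2-\eta^2}<\eta^2M^2 .
\]
This contradicts (\ref{contra}).
\end{proof}

The second inequality extends the RIP of a matrix with unit columns to vectors that are not sparse. For a positive integer $s$, call $\pi\in[0,1]^p$ \emph{admissible} if $\sum_i\pi_i\le s$, and define
\[
N_s(x)=\min_{\pi\ {\rm admissible}}\ \sum_{i=1}^p\frac{x_i^2}{\pi_i},
\]
with $0/0=0$ and $c/0=\infty$ for $c>0$. This is the square of the $s$-support norm of Argyriou, Foygel and Srebro \cite{AFS}, in the variational form of \cite{MPS}. The function $N_s$ is convex, because $x_i^2/\pi_i$ is jointly convex. Also $N_s(x)\ge\|x\|_2^2$, with equality for $s$-sparse $x$.

\begin{proposition}\label{prop:support}
If $\Phi$ has unit columns and $2\le s\le p$, then for every $x\in\R^p$,
\[
\big|\,\|\Phi x\|_2^2-\|x\|_2^2\,\big|\le\frac{s}{s-1}\,\delta_s\,N_s(x).
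\]
\end{proposition}

\begin{proof}
The matrix $H=\Phi'\Phi-I$ has zero diagonal. The set $\{x:N_s(x)\le1\}$ is compact, since it consists of the vectors $(\sqrt{\pi_i}\,w_i)_i$ with $\pi$ admissible and $\|w\|_2\le1$. Let $M$ be the maximum of $|x'Hx|$ on this set, and let $x$ be a maximizer. We must show that $(1-1/s)M\le\delta_s$. We may assume $M>0$, so that $N_s(x)=1$. After changing the signs of coordinates and, if necessary, of $H$, we may also assume $x\ge0$ and $x'Hx=M$. If $x$ is $s$-sparse, then $M\le\delta_s$ and we are done.

Otherwise there is $\tau>0$ such that the numbers $\pi_i=\min\{1,x_i/\tau\}$ sum to $s$. Each $\pi_i$ minimizes $x_i^2/\pi_i+\tau^2\pi_i$ over $[0,1]$, so $\pi$ attains the minimum defining $N_s(x)$. The set $F=\{i:0<x_i<\tau\}$ is nonempty, and $l=\sum_{i\in F}\pi_i$ is a positive integer. Exactly $s-l$ entries of $x$ are at least $\tau$. Thus
\begin{equation}\label{tau}
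1=\|x_{F^c}\|_2^2+l\tau^2\ge s\tau^2,\qquad N_s(x_F)\le l\tau^2 .
\end{equation}

Let $g$ be supported on $F$ with $\sum_ig_i=0$. If $g$ is small, the admissible weights $\pi\pm g/\tau$ show that $N_s(x\pm g)\le1$. Hence $(x\pm g)'H(x\pm g)\le x'Hx$, and adding the two inequalities gives $g'Hg\le0$. So the principal submatrix $H_F$ is negative semidefinite on the vectors with sum zero.

Apply Lemma \ref{lem:design} to $\pi_F$, regarded as a vector in $\R^F$, and put $\Sigma_0=\diag(\pi_F)-\pi_F\pi_F'/l$. The matrix $\Sigma_0-\Sigma$ is positive semidefinite and annihilates the constant vectors. It is therefore a sum of matrices $gg'$ with $\sum_ig_i=0$. Since $H$ has zero diagonal, it follows that
\[
\tau^2\tr(H_F\Sigma)\ge\tau^2\tr(H_F\Sigma_0)=-\frac{x_F'Hx_F}{l}\ge-\frac{MN_s(x_F)}{l}\ge-\frac Ms ,
\]
where the last step uses (\ref{tau}). Let $w$ equal $\tau\xi$ on $F$ and $x$ off $F$. Then $w$ is an $s$-sparse unit vector with mean $x$, and
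\[
\delta_s\ge\E\,w'Hw=M+\tau^2\tr(H_F\Sigma)\ge(1-1/s)M,
\]
as required.
\end{proof}

\begin{remark}{\rm
The factor $s/(s-1)$ cannot be reduced. If all inner products between distinct columns equal $c\in(0,1)$ and $x=(1,\dots,1)'$, then the left side is $cp(p-1)$ and the right side is $cp^2$.
}\end{remark}

\section{Improved RIP Bounds for Compressed Sensing Matrices}
\label{sec:bounds}

We begin with the result for arbitrary matrices and arbitrary signals. Recall $\nu_k$ from (\ref{nu}) and $\rho$ from (\ref{rho}).

\begin{theorem}\label{thm:general}
Let $k\ge3$, and let $y=\Phi\beta+z$ with $\|z\|_2\le\varepsilon$. If
\[
\delta_k^2+2(1+\nu_k)\delta_k<1-\frac1{k^2},
\]
then $\rho<1$ and every solution $\hat\beta$ of (\ref{l1}) satisfies
\begin{equation}\label{error}
\|\hat\beta-\beta\|_2\le\frac{2\sqrt2}{1-\rho}\left(\sqrt{1+\delta_k}\;\varepsilon+\frac{\|\beta_{-\max(k)}\|_1}{\sqrt k}\right).
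\end{equation}
Thus $\hat\beta=\beta$ when $\beta$ is $k$-sparse and $\varepsilon=0$.
\end{theorem}

\begin{remark}{\rm
Replacing $\nu$ by the larger number $\delta_1$ gives a sufficient condition in terms of $\delta_1$ and $\delta_k$ alone. The table shows the bound on $\delta_k$ given by the theorem, rounded down. Each entry should be compared with $1/3$.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\nu=0$ & $\nu=0.1$ & $\nu=0.2$\\
\hline\hline
$k=10$ & $0.410$ & $0.377$ & $0.348$\\ \hline
$k=100$ & $0.414$ & $0.386$ & $0.361$\\ \hline
$k\to\infty$ & $0.414$ & $0.386$ & $0.362$\\ \hline
\end{tabular}
\end{center}
}\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $h=\hat\beta-\beta$, which we may assume is nonzero. Let $\Omega$ and $T$ index the $k$ entries of largest magnitude of $\beta$ and of $h$, respectively. Put
\[
X=\|h_T\|_2>0,\qquad Y=2\|\beta_{-\max(k)}\|_1/\sqrt k .
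\]
Since $\|\hat\beta\|_1\le\|\beta\|_1$, the triangle inequality gives $\|h_{\Omega^c}\|_1\le\|h_\Omega\|_1+\sqrt k\,Y$. This remains true with $T$ in place of $\Omega$. Therefore
\begin{equation}\label{cone}
\|h_{T^c}\|_1\le\sqrt k\,(X+Y),\qquad\|h_{T^c}\|_\infty\le X/\sqrt k ,
\end{equation}
and consequently
\begin{equation}\label{total}
\|h\|_2^2\le X^2+X(X+Y)\le2(X+Y/4)^2 .
\end{equation}

By (\ref{cone}) and Lemma \ref{lem:polytope} with $\alpha=(X+Y)/\sqrt k$, the vector $h_{T^c}$ is a convex combination of $k$-sparse vectors $v^{(i)}$ supported off $T$ with $\|v^{(i)}\|_2\le X+Y$. Let $a$ and $\theta$ be the numbers (\ref{atheta}) for the unit vectors in the directions of $h_T$ and $v^{(i)}$, with $\theta=0$ if $v^{(i)}=0$. Then $a+\theta\le\rho$ and $\theta\le\rho$. This follows from Proposition \ref{prop:pair}, or from $a\le\delta_k\le\rho$ if $v^{(i)}=0$. Hence
\[
\langle\Phi h_T,\Phi(h_T+v^{(i)})\rangle\ge(1-a)X^2-\theta X(X+Y)\ge(1-\rho)X^2-\rho XY .
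\]
Taking the convex combination, we get
\begin{equation}\label{inner}
\langle\Phi h_T,\Phi h\rangle\ge(1-\rho)X^2-\rho XY .
\end{equation}
Both $\beta$ and $\hat\beta$ are feasible in (\ref{l1}), so $\|\Phi h\|_2\le2\varepsilon$. The left side of (\ref{inner}) is thus at most $2\varepsilon\sqrt{1+\delta_k}\,X$, and
\[
(1-\rho)(X+Y/4)\le2\varepsilon\sqrt{1+\delta_k}+\rho Y+(1-\rho)Y/4\le2\varepsilon\sqrt{1+\delta_k}+Y .
\]
Together with (\ref{total}), this proves (\ref{error}).
\end{proof}

For normalized matrices we obtain a condition on $\delta_k$ alone, which is the main consequence of Theorem \ref{thm:general}.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $c_k=\max\{0.4,\ \sqrt{2-k^{-2}}-1\}$. Suppose that the columns of $\Phi$ have norm at most one and that
\[
\delta_k<c_k .
\]
If $\beta$ is $k$-sparse and $y=\Phi\beta+z$ with $\|z\|_2\le\varepsilon$, then every solution of (\ref{l1}) satisfies
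\[
\|\hat\beta-\beta\|_2\le\frac{2\sqrt2\sqrt{1+\delta_k}}{1-\delta_k/c_k}\,\varepsilon\le\frac{1.4\,\varepsilon}{c_k-\delta_k}.
\]
In particular, $\delta_k<0.4$ guarantees exact recovery from noiseless data for every $k\ge3$.
\end{theorem}

\begin{proof}
We treat $k\ge5$ here; the cases $k=3,4$ are completed in the appendix. Since $\sqrt{2-1/25}=1.4$, we have $c_k=\sqrt{2-k^{-2}}-1$. As $\nu=0$, formula (\ref{rho}) becomes
\[
\rho=\frac{1+\sqrt{2-k^{-2}}}{1-k^{-2}}\,\delta_k=\frac{\delta_k}{c_k}.
\]
Theorem \ref{thm:general} now gives the first inequality. The second holds because $\delta_k<c_k<\sqrt2-1$ and $2\sqrt2\cdot2^{1/4}(\sqrt2-1)<1.4$.
\end{proof}

\begin{remark}{\rm
\begin{enumerate}
\item The example of \cite{CWX} has unit columns, with $\delta_k=1/3$ for $k=2$ and $\delta_k=0.4$ for $k=3$. So $k=2$ must be excluded, and $0.4$ is the best constant that is valid for all $k\ge3$.
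\item The gain does not come from applying the condition $\delta_k<1/3$ to a multiple of $\Phi$. That condition forces the ratio of the largest to the smallest value of $\|\Phi x\|_2^2$ over $k$-sparse unit vectors to be below $2$. Theorem \ref{thm:main} allows ratios up to $(1+c_k)/(1-c_k)$, which tends to $1+\sqrt2$. For a union of two orthonormal bases, for instance, the extreme values are exactly $1\pm\delta_k$, and no rescaling lowers $\delta_k$.
\end{enumerate}
}\end{remark}

The same condition works for the Dantzig selector of Cand\`es and Tao \cite{CT07}.

\begin{theorem}\label{thm:DS}
Let $k\ge3$, assume (\ref{newcond}), and let $y=\Phi\beta+z$ with $\|\Phi'z\|_\infty\le\lambda$. If $\hat\beta$ minimizes $\|\gamma\|_1$ subject to $\|\Phi'(y-\Phi\gamma)\|_\infty\le\lambda$, then
\[
\|\hat\beta-\beta\|_2\le\frac{2\sqrt2}{1-\rho}\left(\sqrt k\,\lambda+\frac{\|\beta_{-\max(k)}\|_1}{\sqrt k}\right).
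\]
\end{theorem}

\begin{proof}
Inequalities (\ref{total}) and (\ref{inner}) used only $\|\hat\beta\|_1\le\|\beta\|_1$, so they still hold. The left side of (\ref{inner}) is now at most $\|h_T\|_1\|\Phi'\Phi h\|_\infty\le2\sqrt k\,\lambda X$, and the argument ends as before.
\end{proof}

We turn to restricted isometry constants of other orders. The function $\psi$ was defined in (\ref{psi}); note that $0<\psi<1$.

\begin{theorem}\label{thm:orders}
Let $\Phi$ have unit columns, let $1\le k\le p$ and $2\le s\le p$ be integers, and put $t=s/k$. Suppose that
\[
\delta_s<\Big(1-\frac1s\Big)\psi(t).
\]
If $\beta$ is $k$-sparse and $y=\Phi\beta+z$ with $\|z\|_2\le\varepsilon$, then every solution of (\ref{l1}) satisfies
\[
\|\hat\beta-\beta\|_2\le\frac{4\sqrt2\,\varepsilon}{\psi(t)-\frac s{s-1}\delta_s}.
\]
\end{theorem}

\begin{remark}{\rm
For $s=2k$ the condition reads $\delta_{2k}<(1-\frac1{2k})(\sqrt3-1)$, which is weaker than $\delta_{2k}<1/\sqrt2$ once $k\ge15$. There is a gain for every fixed $t$ when $k$ is large, because $\psi(t)>\delta_*(t)$. Indeed, for $t<4/3$ we have $1/(4-t)<3/8<\sqrt2-1$. For $4/3\le t\le\sqrt2$ we have $\psi(t)>0.55>\delta_*(t)$. For $t>\sqrt2$, concavity of the square root gives
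\[
\psi(t)=\frac{2\sqrt{t-1}}{\sqrt{t-1}+\sqrt{t+1}}>\sqrt{\frac{t-1}t}.
\]
}\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:orders}]
Define $h\ne0$, $T$ and $X$ as in the proof of Theorem \ref{thm:general}, and put $\alpha=X/\sqrt k$. By (\ref{cone}) and (\ref{total}) with $Y=0$,
\[
\|h_{T^c}\|_\infty\le\alpha,\qquad\|h_{T^c}\|_1\le k\alpha=X^2/\alpha,\qquad\|h\|_2\le\sqrt2X .
\]
Write $\psi=\psi(t)$. We first construct a vector $w$ such that
\begin{equation}\label{w}
\langle w,h\rangle\ge X^2,\qquad N_s(w+h)+N_s(w-h)\le\frac4\psi\langle w,h\rangle .
\end{equation}
In each case below, $N_s(w\pm h)$ is bounded by means of admissible weights $\pi^\pm$.

\emph{Case $t\le\sqrt2$.} Take $w=\sqrt2\,h_T$ and
\[
\pi_i^+=\begin{cases}\dfrac t{\sqrt2},&i\in T,\\[2ex] \dfrac{t|h_i|}{(2+\sqrt2)\alpha},&i\notin T,\end{cases}
\qquad
\pi_i^-=\begin{cases}\dfrac t{2+\sqrt2},&i\in T,\\[2ex] \dfrac{t|h_i|}{\sqrt2\,\alpha},&i\notin T.\end{cases}
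\]
Both are admissible, since $\frac1{\sqrt2}+\frac1{2+\sqrt2}=1$. They give
\[
N_s(w+h)\le(6+4\sqrt2)X^2/t,\qquad N_s(w-h)\le2X^2/t .
\]
These bounds add up to $4\sqrt2X^2/\psi$, which proves (\ref{w}).

\emph{Case $t>\sqrt2$.} Put $\omega=\sqrt{t^2-1}$ and
\[
c=\frac1{t-1}+\frac1\omega=\frac{t+1+\omega}{\omega^2},\qquad\mbox{so that}\qquad\frac4\psi=2\omega c .
\]
Let $B=\{i\notin T:|h_i|>\alpha/\omega\}$, and take $w=(t/\omega)h_T+h_B$ and
\[
\pi_i^+=\begin{cases}1,&i\in T,\\ \min\{1,(t-1)|h_i|/\alpha\},&i\notin T,\end{cases}
\qquad
\pi_i^-=\begin{cases}t-\omega,&i\in T,\\ 0,&i\in B,\\ \omega|h_i|/\alpha,&i\notin T\cup B.\end{cases}
\]
These weights lie in $[0,1]$, and each family sums to at most $tk$. Consider the contributions to
\[
\sum_i\frac{(w_i+h_i)^2}{\pi_i^+}+\sum_i\frac{(w_i-h_i)^2}{\pi_i^-}.
\]
The set $T$ contributes
\[
\frac{(t+\omega)^2+t-\omega}{\omega^2}X^2=(2t-1)cX^2 .
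\]
An index $i\notin T\cup B$ contributes $c\alpha|h_i|$, because $t-1\le\omega$. An index $i\in B$ contributes
\[
4\max\Big\{h_i^2,\ \frac{\alpha|h_i|}{t-1}\Big\}\le\frac4\psi h_i^2+c\alpha|h_i| .
\]
For the first term in the maximum, this inequality follows from $\psi<1$. For the second, use $\frac4\psi h_i^2\ge2c\alpha|h_i|$ and $\frac4{t-1}\le3c$; the latter is equivalent to $t\ge5/4$. Since $\alpha\|h_{T^c}\|_1\le X^2$, the total is at most
\[
2tcX^2+\frac4\psi\|h_B\|_2^2=\frac4\psi\Big(\frac t\omega X^2+\|h_B\|_2^2\Big)=\frac4\psi\langle w,h\rangle .
\]
This proves (\ref{w}) in the second case.

Now let $\Delta=\frac s{s-1}\delta_s<\psi$. Polarization, Proposition \ref{prop:support} and (\ref{w}) give
\[
\langle\Phi w,\Phi h\rangle\ge\langle w,h\rangle-\frac\Delta4\big(N_s(w+h)+N_s(w-h)\big)\ge\Big(1-\frac\Delta\psi\Big)\langle w,h\rangle .
\]
By convexity, $N_s(w)\le2\langle w,h\rangle/\psi$. Hence
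\[
\|\Phi w\|_2^2\le(1+\Delta)N_s(w)\le4\langle w,h\rangle/\psi .
\]
Since $\|\Phi h\|_2\le2\varepsilon$, the last two displays yield
\[
X\le\langle w,h\rangle^{1/2}\le\frac{4\sqrt\psi\,\varepsilon}{\psi-\Delta}\le\frac{4\varepsilon}{\psi-\Delta}.
\]
The theorem follows from $\|h\|_2\le\sqrt2X$.
\end{proof}

\section{Upper Bounds of $\delta_k$ and $\delta_{tk}$}
\label{sec:upper}

This section shows that the new conditions are optimal up to terms that vanish as $k$ grows. We say that \emph{recovery fails} for $\Phi$ if some $k$-sparse $\beta$ is not the unique solution of (\ref{l1}) with $y=\Phi\beta$ and $\varepsilon=0$.

\begin{theorem}\label{thm:upper}
For every $k\ge2$ there is a matrix with unit columns for which recovery fails and
\[
\delta_k\le\sqrt2-1+\frac1{8(k-1)^2}.
\]
\end{theorem}

\begin{theorem}\label{thm:upper2}
\begin{enumerate}
\item[(i)] Fix $\nu\in[0,1/3]$, and let $\delta>0$ solve $\delta^2+2(1+\nu)\delta=1$. For all large $k$ there is a matrix whose columns have squared norm $1+\nu$, for which recovery fails and $\delta_k\le\delta+O(1/k)$.
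\item[(ii)] Fix $t>0$. For all large $k$ there is a matrix with unit columns for which recovery fails and $\delta_{\lfloor tk\rfloor}\le\psi(t)+O(1/k)$.
\end{enumerate}
\end{theorem}

\begin{remark}{\rm
Theorems \ref{thm:main} and \ref{thm:upper} prove (\ref{sandwich}). Theorem \ref{thm:upper2} shows that the limiting conditions of Theorems \ref{thm:general} and \ref{thm:orders} are sharp. For a fixed $k\ge4$ we do not determine $\delta^{\rm opt}(k)$ exactly; the gap in (\ref{sandwich}) is of order $k^{-2}$.
}\end{remark}

Both theorems use a version of the Gram matrix in \cite{CWX} with two groups of indices, of sizes $k$ and $m\ge k$. Given $D>0$ and $\theta>0$, put
\begin{equation}\label{ad}
a=\frac{D-k\theta}{k-1},\qquad d=\frac{m\theta-D}{m-1}.
\end{equation}
Let $\Gamma$ be the symmetric matrix of order $k+m$ with diagonal entries $D$. Its off-diagonal entries are $-a$ within the first group, $d$ within the second group, and $-\theta$ between the groups. By (\ref{ad}), $\Gamma$ annihilates
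\[
\gamma=(\underbrace{1,\dots,1}_{k},\underbrace{k/m,\dots,k/m}_{m})' .
\]
Its other eigenvalues are $D+a$, $D-d$ and $(k+m)\theta$, with multiplicities $k-1$, $m-1$ and $1$. So if $|a|,|d|<D$, then $\Gamma=\Phi'\Phi$ for a $(k+m-1)\times(k+m)$ matrix $\Phi$ whose columns have squared norm $D$. Recovery fails for this matrix: if $\beta=\gamma_{\{1,\dots,k\}}$, then $\beta$ and $\beta-\gamma$ have the same image and the same $\ell_1$ norm.

It remains to choose the parameters. We do this here for Theorem \ref{thm:upper}, and in the appendix for Theorem \ref{thm:upper2}.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $D=1$ and $\theta=\frac{m+k-2}{2mk-m-k}$. Then $a=d=\frac{m-k}{2mk-m-k}\ge0$. With $x_0=\frac k{2k-1}\in(\frac12,\frac23]$, the number $\Theta=k\theta$ equals
\[
\Theta(m)=x_0+\frac{2k(k-1)^2}{(2k-1)^2(m-x_0)}.
\]
It decreases from $\Theta(k)=1$ to the limit $x_0<1/\sqrt2$. Let $m\ge k$ be the largest integer with $\Theta(m)\ge1/\sqrt2$, and write $\kappa=1/(k-1)$. Then
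\begin{equation}\label{close}
0\le\Theta-\frac1{\sqrt2}\le\Theta(m)-\Theta(m+1)=\frac{\Theta(m+1)-x_0}{m-x_0}\le\Big(\frac1{\sqrt2}-\frac12\Big)\kappa .
\end{equation}
Put $A=(k-1)a=1-\Theta$. We have $a\le A\le1-1/\sqrt2<\sqrt2-1$, so the matrix $\Phi$ above exists.

Consider a principal submatrix of $\Gamma-I$ with $j$ indices in the first group and $k-j$ in the second. Its eigenvalues are among $\pm a$ and the eigenvalues of
\[
\begin{pmatrix}-(j-1)a&-\theta\sqrt{j(k-j)}\\-\theta\sqrt{j(k-j)}&(k-j-1)a\end{pmatrix}.
\]
With $x=|2j/k-1|$, the Cauchy--Schwarz inequality bounds the latter in absolute value by
\begin{align*}
\frac{kax+\sqrt{(k-2)^2a^2+\Theta^2(1-x^2)}}2
&\le\frac{\sqrt{\big(\Theta^2+(1+\kappa)^2A^2\big)\big(\Theta^2+(1-\kappa)^2A^2\big)}}{2\Theta}\\
&\le\sqrt{f^2+\frac{\kappa^2A^2}2}\ \le\ f+\frac{\kappa^2A^2}{4f},
\end{align*}
where
\[
f=\frac{\Theta^2+A^2}{2\Theta}=\sqrt2-1+\frac{(\Theta-1/\sqrt2)^2}{\Theta}.
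\]
By (\ref{close}), $\sqrt2-1\le f\le\sqrt2-1+0.061\kappa^2$. Also $A^2/(4f)\le0.052$. Hence $\delta_k\le\sqrt2-1+\kappa^2/8$.
\end{proof}

\appendix
\section*{APPENDIX}
\renewcommand{\thesubsection}{A-\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Lemma \ref{lem:pair}}

\begin{proof}
We may assume $p\ge2k$, since replacing $\Phi$ by the block diagonal matrix $\diag(\Phi,I)$ changes neither $\delta_k$ nor $\nu$. Choose disjoint sets $U$ and $V$ of size $k$ containing the supports of $u$ and $v$. Define
\[
e=\frac12\sum_i(\|\phi_i\|_2^2-1)(u_i^2+v_i^2),\qquad
Z=\sum_{i\ne l}\langle\phi_i,\phi_l\rangle(u_iu_l+v_iv_l),
\]
and $\zeta=Z/(4(1-\eta))$. Then $e\le\nu$ and $\|\Phi v\|_2^2=1+a+2e+Z$.

Fix $j\in\{0,\dots,k\}$. Let $J\subset U$ and $K\subset V$ be independent uniformly random subsets of sizes $j$ and $k-j$. The vectors $w_\pm=u_J\pm v_K$ are $k$-sparse and $\E\|w_\pm\|_2^2=1$. Hence $|\E\|\Phi w_\pm\|_2^2-1|\le\delta_k$.

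A given element of $U$ lies in $J$ with probability $j/k$, and two given elements do so with probability $\frac jk-\frac{j(k-j)}{k(k-1)}$. The same holds for $K$ with $j$ and $k-j$ exchanged. Therefore
\[
\E\|\Phi w_\pm\|_2^2=\frac jk\|\Phi u\|_2^2+\frac{k-j}k\|\Phi v\|_2^2-\frac{j(k-j)}{k(k-1)}Z\pm\frac{2j(k-j)}{k^2}\langle\Phi u,\Phi v\rangle .
\]
Writing $\chi=2j/k-1$ and using both signs, we find
\begin{equation}\label{grid}
\Big|\chi a-(1-\chi)e-\zeta\big[2(1-\eta)(1-\chi)-(1-\chi^2)\big]\Big|+\frac{1-\chi^2}2\,\theta\le\delta_k .
\end{equation}

This holds at every point $\chi$ of the grid $\{-1,-1+2\eta,\dots,1\}$. Let $x^2\le1-\eta^2$. The distribution with mean $x$ on two adjacent grid points has variance at most $\eta^2$. The distribution with mean $x$ on $\{-1,1\}$ has variance $1-x^2\ge\eta^2$. A suitable mixture of the two thus has $\E\chi=x$ and $\E\chi^2=x^2+\eta^2$. Under this mixture the square bracket in (\ref{grid}) has mean $(1-\eta-x)^2$. Averaging (\ref{grid}) and applying the triangle inequality gives (\ref{pair}).
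\end{proof}

\subsection{Proof of Lemma \ref{lem:design}}

\begin{proof}
Let $e_l$ be the elementary symmetric polynomial of degree $l$ in variables indexed by $F$. The function
\[
x\mapsto\log e_l\big((\exp x_i)_{i\in F}\big)-\langle\pi,x\rangle
\]
is unchanged when a constant vector is added to $x$. It is at least the sum of the $l$ largest entries of $x$ minus $\langle\pi,x\rangle$. This lower bound is continuous and positively homogeneous, and it is positive for nonconstant $x$ because $0<\pi_i<1$. So the function attains its minimum at some $x$.

Choose an $l$-element set $S\subset F$ with probability proportional to $\prod_{i\in S}\exp x_i$, and let $\xi$ be its indicator vector. The vanishing of the gradient at $x$ says that $\E\xi=\pi$.

By the theorem of Marcus and Lopes \cite{ML}, $e_l^{1/l}$ is concave on the positive orthant. The generating function $G(w)=\E\prod_iw_i^{\xi_i}$ is a constant multiple of $e_l((w_i\exp x_i)_i)$, so $\log G$ is concave there. The Hessian of $\log G$ at $\mathbf 1=(1,\dots,1)'$ is $\Sigma-\diag(\pi)$. Hence $\Sigma\preceq\diag(\pi)$. Since $\Sigma\mathbf 1=0$, for any $g\in\R^F$ and $c=\langle\pi,g\rangle/l$ we get
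\[
g'\Sigma g=(g-c\mathbf 1)'\Sigma(g-c\mathbf 1)\le\sum_i\pi_i(g_i-c)^2=\sum_i\pi_ig_i^2-\frac{\langle\pi,g\rangle^2}l ,
\]
which is the assertion.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $k\in\{3,4\}$, so that $c_k=0.4$. The proof of Theorem \ref{thm:general} works for any number $\rho\in[\delta_k,1)$ such that all pairs in (\ref{atheta}) satisfy $a+\theta\le\rho$ and $\theta\le\rho$. We check these two inequalities for $\rho=2.5\,\delta_k$.

Taking $x=0$ in (\ref{pair}) gives $\theta\le\frac94\delta_k$. At the grid point $\chi=1-2\eta$ the square bracket in (\ref{grid}) vanishes. As $e\le\nu=0$, it follows that
\[
(1-2\eta)a+2\eta(1-\eta)\theta\le\delta_k .
\]
For $k=3$ we combine this with $a\le\delta_k$:
\[
a+\theta=\frac94\Big(\frac a3+\frac{4\theta}9\Big)+\frac a4\le\frac52\,\delta_k .
\]
For $k=4$, the point $\chi=0$ is on the grid, so (\ref{grid}) gives $\theta\le2\delta_k$. Then
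\[
a+\theta=2\Big(\frac a2+\frac{3\theta}8\Big)+\frac\theta4\le\frac52\,\delta_k .
\]
Thus (\ref{error}) holds with $\rho=\delta_k/c_k$, and we conclude as for $k\ge5$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper2}}

\begin{proof}
Fix $D>0$, $\Theta>0$ and $b\in(0,1]$. In the construction of Section \ref{sec:upper}, take $\theta=\Theta/k$ and $m=\lceil k/b\rceil$. By (\ref{ad}),
\[
ka=A+O(1/k),\qquad kd=C+O(1/k),\qquad\mbox{where } A=D-\Theta,\quad C=\Theta-bD .
\]
So for large $k$ the matrix $\Phi$ exists and recovery fails. Let $x$ be an $s$-sparse unit vector with $s=O(k)$. Let $X$ and $Y$ be the sums of its entries over the first and the second group. Then $(X\pm Y)^2\le s$, and
\begin{equation}\label{q}
\|\Phi x\|_2^2=D+\frac{q(X,Y)}k+O(1/k),\qquad q(X,Y)=-AX^2-2\Theta XY+CY^2 ,
\end{equation}
uniformly in $x$.

(i) Here $1/3\le\delta\le\sqrt2-1$. Take
\[
D=1+\nu=\frac{1-\delta^2}{2\delta},\qquad\Theta=\frac{1+\delta}2,\qquad b=\frac{1-2\delta}\delta .
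\]
Comparing coefficients gives the two identities
\begin{align*}
q(X,Y)&=-(D-1+\delta)(X+Y)^2+\frac{3\delta-1}{2\delta^2}(\delta X-Y)^2\\
&=(1+\delta-D)(X-Y)^2-\Theta(X+bY)^2 .
\end{align*}
Since $1\le D\le1+\delta$, it follows that
\begin{equation}\label{twosided}
-(D-1+\delta)s\le q(X,Y)\le(1+\delta-D)s .
\end{equation}
With $s=k$, (\ref{q}) gives $\delta_k\le\delta+O(1/k)$.

(ii) Let $s=\lfloor tk\rfloor$. For $t\le\sqrt2$, use the matrix of part (i) with $D=1$ and $\delta=\sqrt2-1$. Then (\ref{twosided}) gives $|q|/k\le(\sqrt2-1)t$, as required.

For $t>\sqrt2$, write $\omega=\sqrt{t^2-1}>1$ and $\psi=\psi(t)=\omega-t+1$. Take
\[
D=1,\qquad\Theta=\frac1t,\qquad b=\frac t\omega-1 .
\]
Then $k+m\ge t(t+\omega)k\ge s$, so $\delta_s$ is defined. Also $A=1-1/t$, $C=1+1/t-t/\omega$, and
\[
q(X,Y)=\frac\psi t(X-Y)^2-\frac\omega t(X+bY)^2\le\psi k .
\]
For the lower bound, suppose $x$ has $\sigma k$ nonzero entries in the first group, where $0\le\sigma\le1$. By the Cauchy--Schwarz inequality we can write $X=\sqrt{\sigma k}\,X_0$ and $Y=\sqrt{(t-\sigma)k}\,Y_0$ with $X_0^2+Y_0^2\le1$. As a quadratic form in $(X_0,Y_0)$, the expression $q/k+\psi\,(X_0^2+Y_0^2)$ has the matrix
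\[
\begin{pmatrix}\psi-A\sigma&-\Theta\sqrt{\sigma(t-\sigma)}\\-\Theta\sqrt{\sigma(t-\sigma)}&\psi+C(t-\sigma)\end{pmatrix}.
\]
Its upper left entry is at least $\psi-A=\omega(t-\omega)/t>0$, and its determinant equals
\[
\frac\psi\omega\,(1-\sigma)(2\omega-1-\sigma)\ge0 .
\]
The form is therefore nonnegative, and $q/k\ge-\psi$. By (\ref{q}), $\delta_s\le\psi+O(1/k)$.
\end{proof}

\end{document}
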